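\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\bd}{\boldsymbol}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{questionEH}{Question (Eisenbud-Herzog)}
\newtheorem*{theoremmain}{{\rm \ref{main}.}\;Theorem}
\newtheorem*{theoremcount}{{\rm \ref{count}.}\;Theorem}
\newtheorem*{theoremlicci}{{\rm \ref{licci}.}\;Theorem}
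\newtheorem*{theoremseries}{{\rm \ref{series}.}\;Theorem}

\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\begin{document}
\title[Products of ideals and Gorenstein quotients]
{Products of ideals and Gorenstein quotients\\ of ramified regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The equation of a hypersurface can have any number of factors. In higher
codimension, factoring an ideal appears to be incompatible with the
self-duality of its free resolution. The following question, recorded in
\cite{Hu07}, makes this precise.

\begin{questionEH}
Let $R$ be a regular local ring and let $I$, $J$ be proper ideals such that
$IJ$ has height at least two. Can the ring $R/IJ$ be Gorenstein?
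\end{questionEH}

Huneke \cite{Hu07} proved that it cannot when $R$ is unramified, and asked
what happens in the ramified case. His argument depends on the positivity of
partial Euler characteristics, which is where the hypothesis on $R$ enters.
One might hope to avoid this by showing that $R/IJ$ is Golod, but De Stefani
\cite{DS} found products that are not. More recently, Miyashita \cite{Mi}
has studied the analogous question for nearly Gorenstein graded rings.

This paper answers the question over all regular local rings for several
classes of ideals. \emph{It does not settle the question in full}; the
remaining case is described in Remark \ref{remaining}. An ideal is called
\emph{licci} if it is in the linkage class of a complete intersection, and
$\nu(-)$ stands for the least number of generators.

\begin{theoremmain}
Let $R$ be a regular local ring and let $I$, $J$ be proper ideals such that
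$IJ$ has height $d\ge2$. The ring $R/IJ$ is not Gorenstein in each of the
following cases:
\begin{enumerate}[\quad\rm(1)]
\item One of the ideals $I$, $J$, $IJ$ is licci.
\item $\nu(IJ)<\binom{d+1}{2}$.
\item $d\le 3$, or $\nu(IJ)\le d+5$.
\item The ring $R/IJ$ contains a field.
\end{enumerate}
\end{theoremmain}

Part (2) uses neither the regularity of $R$ nor the Gorenstein property. It
comes from a sharp bound, of the same shape as Ruzsa's inequality \cite{Ru}
for sums of finite sets.

\begin{theoremcount}
Let $I$, $J$ be proper ideals of a Noetherian local ring. If $\hgt I\ge c$
and $\hgt J\ge d$, where $0\le c\le d$, then
$\nu(IJ)\ge cd-\binom c2$.
\end{theoremcount}

In particular, a parameter ideal in a local ring of dimension at least two
is never a product of proper ideals. For Gorenstein rings this is
\cite[Proposition 1]{Hu07}. Our next result extends that proposition in
another direction, and measures how far the ideal is from being a product.

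\begin{theoremlicci}
Let $(R,\fm)$ be a Gorenstein local ring of dimension $d\ge 1$, and let $K$
be an $\fm$-primary licci ideal such that $R/K$ is Gorenstein. If $I$, $J$
are proper ideals with $IJ\subseteq K$, then $\nu(K/IJ)\ge d-1$.
\end{theoremlicci}

The point is that the generators of a product satisfy the quadratic
relations $(ab)(a'b')=(ab')(a'b)$. On the other hand, theorems of Buchweitz
\cite{Bu} and Huneke \cite{Hu82} on linkage imply that the special fiber ring
of $K$ has no quadratic relations.

Part (4) of Theorem \ref{main} rests on the observation that, for an Artinian
ring, being defined by a product does not depend on the choice of a minimal
Cohen presentation. This allows one to change the regular ring, and leads to
the following statement, in which both $R$ and $S$ may be ramified.

\begin{theoremseries}
Let $(R,\fm)$ be a regular local ring of dimension $d\ge2$ and let $I$, $J$
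be $\fm$-primary ideals. If $R/IJ$ is a homomorphic image of $S[[t]]$ for
some complete regular local ring $S$ of dimension $d-1$, then $R/IJ$ is not
Gorenstein.
\end{theoremseries}

Section \ref{Numbers of generators} contains the proof of Theorem
\ref{count} and the argument with quadratic relations.

In Section \ref{Deformations and lengths} we show that a suitable deformation
of one factor can take the place of partial Euler characteristics.

Section \ref{Licci ideals} provides such deformations for licci ideals, and
proves Theorem \ref{licci}.

Theorem \ref{series} is proved in Section \ref{Change of presentation}.

In Section \ref{The question} we reduce to the Artinian case and deduce
Theorem \ref{main}.

\section{Numbers of generators}
\label{Numbers of generators}

Throughout, $(R,\fm,k)$ is a commutative Noetherian local ring. We write
$\lambda(M)$ for the length of a module $M$, and $\kappa(\fp)$ for the
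residue field at a prime ideal $\fp$.

\begin{lemma}
\label{row}
Let $I$, $J$ be proper ideals with $\hgt I\ge1$ and $\hgt J\ge d$. There
exists an element $x\in I$ such that
\[
\dim_k\,(xJ+\fm IJ)/\fm IJ\ge d .
\]
\end{lemma}

\begin{proof}
Let $B=\bigoplus_{j\ge0}J^j$ be the Rees algebra of $J$ and set $F=B/\fm B$.
Each minimal prime of $B$ contracts to a minimal prime of $R$, and so does
not contain $I$. The finitely generated $B$-module $IB$ is therefore
supported on all of $\Spec B$. Consequently the $F$-module
\[
M=IB/\fm IB=\bigoplus_{j\ge0}IJ^j/\fm IJ^j
\]
is supported on all of $\Spec F$.

The analytic spread of an ideal is at least its height, so $F$ has a minimal
prime $\fp$ with $\dim F/\fp\ge d$. This prime is homogeneous, and $F/\fp$ is
generated over $k$ in degree one. Hence $\dim_k(F_1/\fp_1)\ge d$.

The space $M\otimes_F\kappa(\fp)$ is not zero and $M$ is generated by $M_0$.
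Choose $x\in I$ with nonzero image in $M\otimes_F\kappa(\fp)$. The kernel of
the map $F_1\to M_1$ given by multiplication with $x$ is then contained in
$\fp_1$. Its image, which is $(xJ+\fm IJ)/\fm IJ$, thus has dimension at
least $d$.
\end{proof}

\begin{theorem}
\label{count}
Let $I$, $J$ be proper ideals of a Noetherian local ring. If $\hgt I\ge c$
and $\hgt J\ge d$, where $0\le c\le d$, then
$\nu(IJ)\ge cd-\binom c2$.
\end{theorem}

\begin{proof}
We induct on $c$, the case $c=0$ being trivial. Assume $c\ge1$, choose $x$ as
in Lemma \ref{row}, and set $\overline R=R/(x)$. For each prime $\fp$
containing $x$ one has $\dim R_\fp/(x)\ge\dim R_\fp-1$. Thus $I\overline R$
and $J\overline R$ are proper ideals of heights at least $c-1$ and $d-1$.
Their product is a homomorphic image of $IJ/xJ$, so
\[
\nu(IJ)\ge d+\nu(IJ/xJ)\ge d+(c-1)(d-1)-\binom{c-1}2=cd-\binom c2 .\qedhere
\]
\end{proof}

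We next consider ideals whose square has as many generators as possible.

\begin{proposition}
\label{quadrics}
Let $K$ be a proper ideal with $\nu(K^2)=\binom{\nu(K)+1}{2}$. If $I$, $J$
are proper ideals with $IJ\subseteq K$, then $\nu(K/IJ)\ge\hgt K-1$.
\end{proposition}

\begin{proof}
Set $V=K/\fm K$. By hypothesis, the natural surjection
$\Sym^2_k(V)\to K^2/\fm K^2$ is bijective. Write $I=(a_1,\dots,a_m)$ and
$J=(b_1,\dots,b_n)$, and let $v_{ij}$ be the class of $a_ib_j$ in $V$. Set
$r=\nu(K/IJ)$ and choose $g_1,\dots,g_r$ with $K=IJ+(g_1,\dots,g_r)$.

If all the $v_{ij}$ are zero, then $K=(g_1,\dots,g_r)$ by Nakayama's Lemma,
and $\hgt K\le r$. We may thus assume $v_{11}\ne0$. The equalities
$(a_1b_1)(a_ib_j)=(a_ib_1)(a_1b_j)$ yield
\begin{equation}
\label{minors}
v_{11}v_{ij}=v_{i1}v_{1j}\qquad\text{for all } i,j
\end{equation}
in the polynomial ring $\Sym_k(V)$. As $v_{11}$ is a prime element of this
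ring, it divides every $v_{i1}$ or it divides every $v_{1j}$.

By symmetry we may assume $v_{i1}=c_iv_{11}$ with $c_i\in k$, for all $i$.
Now (\ref{minors}) gives $v_{ij}=c_iv_{1j}$, so $V$ is spanned by the
$v_{1j}$ and the classes of $g_1,\dots,g_r$. It follows that
\[
K=a_1J+(g_1,\dots,g_r)\subseteq(a_1,g_1,\dots,g_r)\subseteq\fm ,
\]
and Krull's height theorem shows $\hgt K\le r+1$.
\end{proof}

\begin{example}
Both bounds are sharp. Let $x_1,\dots,x_d$ be a regular system of parameters
of a regular local ring. The ideal $(x_1,\dots,x_c)(x_1,\dots,x_d)$ is
minimally generated by $cd-\binom c2$ monomials. The ideals
$K=(x_1^2,x_2,\dots,x_d)$ and $I=J=(x_1)$ satisfy $\nu(K/IJ)=d-1$.
\end{example}

\section{Deformations and lengths}
\label{Deformations and lengths}

In this section $R$ is Gorenstein of dimension $d\ge1$, and $I$, $J$ are
$\fm$-primary ideals.

\begin{chunk}
\label{deformation}
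A \emph{deformation} of $I$ is a triple $(R',\bd x,I')$, consisting of a flat
local homomorphism $R\to R'$ of Noetherian local rings, an $R'$-regular
sequence $\bd x$, and an ideal $I'$ of $R'$, such that:
\begin{enumerate}[\quad\rm(1)]
\item The map $R\to R'/(\bd x)$ is bijective, and identifies $I$ with the
image of $I'$.
\item The sequence $\bd x$ is regular on $A=R'/I'$.
\end{enumerate}
The ring $R'$ is then Gorenstein, and it is regular if $R$ is. The ring $A$
is Cohen-Macaulay, $\bd x$ is a system of parameters of $A$, and
$\hgt I'=d$.

We say that the deformation \emph{moves} $I$ if no minimal prime of $I'$
contains $\fm R'$.
\end{chunk}

Two classical facts will be used repeatedly.

\begin{chunk}
\label{multiplicity}
Let $A$ be a local ring with system of parameters $\bd x$, and let $M$ be a
finitely generated $A$-module with $\dim M=\dim A$. One has
$\lambda(M/\bd xM)\ge e(\bd x;M)$, with equality if and only if $M$ is
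Cohen-Macaulay. The multiplicity $e(\bd x;M)$ depends only on the lengths of
$M$ at the minimal primes of $A$, and does so linearly. See
\cite[Section 4.7]{BH}.
\end{chunk}

\begin{chunk}
\label{rigidity}
Let $M$, $N$ be nonzero finitely generated modules over a regular local ring,
which may be ramified. If $\Tor_1(M,N)=0$, then $\Tor_i(M,N)=0$ for all
$i>0$, by Lichtenbaum \cite[Corollary 1]{Li}. The tensor product of minimal
free resolutions of $M$ and $N$ is then a minimal free resolution, so
$\pd(M\otimes N)=\pd M+\pd N$.
\end{chunk}

As in \cite{Hu07}, the Gorenstein property is excluded by comparing
$\lambda(J/IJ)$ with $\lambda(R/I)$. The use of a lifting to obtain length
inequalities is in the spirit of KC and Soto Levins \cite{KS}.

\begin{proposition}
\label{moves}
Assume that $R$ is regular and $d\ge2$. If some deformation moves $I$, then
\[
\lambda(J/IJ)>\lambda(R/I),
\]
and the ring $R/IJ$ is not Gorenstein.
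\end{proposition}

\begin{proof}
Let $(R',\bd x,I')$ be such a deformation. Set $A=R'/I'$ and
$M=J\otimes_RA$. No minimal prime of $A$ contains $JA$, so the natural map
$\mu\colon M\to A$ becomes bijective at each minimal prime of $A$. By
\ref{multiplicity} we have
\[
\lambda(J/IJ)=\lambda(M/\bd xM)\ge e(\bd x;M)=e(\bd x;A)=\lambda(R/I).
\]

Suppose that equality holds. The module $M$ is then maximal Cohen-Macaulay.
Its associated primes are minimal primes of $A$, hence $\mu$ is injective.
Since $R'$ is flat over $R$, this means that
\[
\Tor_1^{R'}(R'/JR',A)\cong\Tor_1^R(R/J,A)=0 .
\]
The modules $R'/JR'$, $A$ and $M$ all have projective dimension $d$ over the
regular ring $R'$. From \ref{rigidity} we get $\pd_{R'}(A/JA)=2d$. However,
the exact sequence
\[
0\lra M\lra A\lra A/JA\lra0
\]
gives $\pd_{R'}(A/JA)\le d+1$, which contradicts $d\ge2$.

If $R/IJ$ were Gorenstein, then the inclusion
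$J/IJ\subseteq(IJ:I)/IJ\cong\Hom_R(R/I,R/IJ)$ and Matlis duality would give
$\lambda(J/IJ)\le\lambda(R/I)$.
\end{proof}

\section{Licci ideals}
\label{Licci ideals}

We continue to assume that $R$ is Gorenstein of dimension $d\ge1$.

\begin{chunk}
\label{links}
Proper ideals $I$ and $L$ are \emph{linked} if there is a regular sequence
$\bd\alpha$ in $I\cap L$ with $I=(\bd\alpha):L$ and $L=(\bd\alpha):I$. An
ideal is licci if a finite chain of links joins it to an ideal generated by a
regular sequence.

If $R/L$ is Cohen-Macaulay and $\bd\alpha$ is a maximal regular sequence in
$L$ with $(\bd\alpha)\ne L$, then $I=(\bd\alpha):L$ is linked to $L$, has the
same height, and $R/I$ is Cohen-Macaulay. This is due to Peskine and Szpiro
\cite{PS}.

If $I$ is licci and $\fp$ is a prime containing $I$, then $I_\fp$ is licci.
Indeed, localize a chain of links starting at $I$. If some member becomes the
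unit ideal, then the predecessor of the first such member becomes a complete
intersection.
\end{chunk}

The construction below is the generic linkage of Huneke and Ulrich
\cite[Section 2]{HU}. We give the details in order to verify that it moves
the ideal.

\begin{lemma}
\label{generic}
Every $\fm$-primary licci ideal $I$ is moved by a deformation
$(R',\bd x,I')$ such that $I'$ is licci, and $I'_\fq$ is a complete
intersection for each minimal prime $\fq$ of $I'$.
\end{lemma}

\begin{proof}
We induct on the number of links, and construct the deformation with
$R'=R[\bd x]_{(\fm,\bd x)}$ for a finite set of indeterminates $\bd x$.

If $I$ is generated by a regular sequence $a_1,\dots,a_d$, take
$I'=(a_1-x_1,\dots,a_d-x_d)$. Here $R'/I'\cong R$ as $R$-algebras, and the
assertions hold because $d\ge1$.

Assume now that $I$ is linked to $L$ by $\bd\alpha=\alpha_1,\dots,\alpha_d$,
and that $(R',\bd x,L')$ has been constructed for $L$. Write
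$L'=(l_1,\dots,l_n)$, and choose $c_{ij}\in R'$ such that $\sum_jc_{ij}l_j$
maps to $\alpha_i$. Let $\bd y=\{y_{ij}\}$ be new indeterminates, let $R''$
be the localization of $R'[\bd y]$ at $(\fm,\bd x,\bd y)$, and set
\[
\beta_i=\sum_{j=1}^n(c_{ij}+y_{ij})l_j,\qquad L''=L'R'',\qquad
I''=(\bd\beta):L'' .
\]
The sequence $\bd\beta,\bd x,\bd y$ is a system of parameters of $R''$, hence
it is regular. Also, $(\bd\beta)\ne L''$ because $(\bd\alpha)\ne L$. By
\ref{links} the ideal $I''$ is licci of height $d$, and $R''/I''$ is
Cohen-Macaulay, with system of parameters $\bd x,\bd y$.

The image $I_0$ of $I''$ in $R$ is contained in $I$. At each minimal prime of
$(\bd\beta)$ the lengths of $R''/I''$ and $R''/L''$ add up to that of
$R''/(\bd\beta)$, by Matlis duality. Thus \ref{multiplicity} gives
\[
\lambda(R/I_0)=\lambda\big(R/(\bd\alpha)\big)-\lambda(R/L)=\lambda(R/I).
\]
Hence $I_0=I$, and we have a deformation of $I$.

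Let $\fq$ be a minimal prime of $I''$. It has height $d$, so it is minimal
over $(\bd\beta)$. Suppose that $\fq$ contains $L''$. Then $\fq=\fp R''$ for
a minimal prime $\fp$ of $L'$. The elements $l_j$ span the $d$-dimensional
space $L'\otimes_{R'}\kappa(\fp)$, so their $d$ generic linear combinations
$\beta_i$ form a basis over $\kappa(\fq)=\kappa(\fp)(\bd y)$. This gives
$(\bd\beta)_\fq=L''_\fq$, which is impossible since $I''\subseteq\fq$.

Therefore some $l_j$ lies outside $\fq$, and $I''_\fq=(\bd\beta)_\fq$ is a
complete intersection. After inverting $l_j$, the equations $\beta_i=0$ can
be solved for $y_{1j},\dots,y_{dj}$. Thus $R'_{l_j}[\bd y]/(\bd\beta)$ is a
polynomial ring over $R'_{l_j}$, and $\fq$ contracts to a minimal prime of
$R'$. By flatness it contracts to a minimal prime of $R$, so it does not
contain $\fm$.
\end{proof}

\begin{chunk}
\label{known}
We recall three results on an ideal $L=(l_1,\dots,l_n)$ of a Gorenstein local
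ring $T$. Let $\HH_1$ denote the first Koszul homology of $l_1,\dots,l_n$.
\begin{enumerate}[\quad\rm(1)]
\item If $L$ is licci, then $\HH_1$ is zero or a maximal Cohen-Macaulay
$T/L$-module; see Huneke \cite{Hu82}.
\item The kernel of $\Sym^2_T(L)\to L^2$ is isomorphic to a submodule of
$\HH_1$; see Simis and Vasconcelos \cite{SV}.
\item If $L$ is licci, $T/L$ is Artinian with canonical module $\omega$, and
the residue field is infinite, then
\[
\lambda\big(L/L^2\otimes_{T/L}\omega\big)=\dim T\cdot\lambda(T/L).
\]
This goes back to Buchweitz \cite{Bu}; see Huneke, Iyengar and Wiegand
\cite[Proposition 5.4]{HIW}.
\end{enumerate}
\end{chunk}

The next statement is a direct consequence of these results, and is likely
familiar to experts. A similar comparison of length and multiplicity is used
by Gheibi and Kimura \cite[Section 2]{GK}.

\begin{proposition}
\label{syzygetic}
If $K$ is an $\fm$-primary licci ideal such that $R/K$ is Gorenstein, then
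the natural map $\Sym^2_R(K)\to K^2$ is bijective.
\end{proposition}

\begin{proof}
After the faithfully flat extension $R\to R[z]_{\fm R[z]}$ we may assume that
$k$ is infinite. Let $(R',\bd x,K')$ be given by Lemma \ref{generic}, set
$A=R'/K'$, and identify $R$ with $R'/(\bd x)$. As $\bd x$ is regular on $A$,
we have $K'\otimes_{R'}R\cong K$.

The kernel of $\Sym^2_{R'}(K')\to(K')^2$ vanishes at the minimal primes of
$K'$, since $K'$ is a complete intersection there. By \ref{known}(1) and (2)
this kernel has no other associated primes, so it is zero.

The module $N=K'/(K')^2$ is free of rank $d$ at each minimal prime of $A$,
and $N/\bd xN\cong K/K^2$. Since $R/K$ is Gorenstein, \ref{known}(3) gives
\[
\lambda(N/\bd xN)=d\,\lambda(R/K)=d\,e(\bd x;A)=e(\bd x;N).
\]
By \ref{multiplicity} the sequence $\bd x$ is regular on $N$, and hence on
$R'/(K')^2$. It follows that $(K')^2\otimes_{R'}R\cong K^2$. The map in the
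statement is the composition
\[
\Sym^2_R(K)\cong\Sym^2_{R'}(K')\otimes_{R'}R\cong(K')^2\otimes_{R'}R\cong
K^2 .\qedhere
\]
\end{proof}

\begin{theorem}
\label{licci}
Let $(R,\fm)$ be a Gorenstein local ring of dimension $d\ge 1$, and let $K$
be an $\fm$-primary licci ideal such that $R/K$ is Gorenstein. If $I$, $J$
are proper ideals with $IJ\subseteq K$, then $\nu(K/IJ)\ge d-1$.
\end{theorem}

\begin{proof}
Proposition \ref{syzygetic} gives $K^2/\fm K^2\cong\Sym^2_k(K/\fm K)$, so
Proposition \ref{quadrics} applies.
\end{proof}

The assumption that $R/K$ is Gorenstein cannot be dropped: the ideal $\fm^2$
of a regular local ring of dimension two is licci.

\section{Change of presentation}
\label{Change of presentation}

An Artinian quotient of a ramified regular local ring may also be a quotient
of a different regular local ring of the same dimension. A factorization of
the defining ideal carries over.

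\begin{proposition}
\label{transfer}
Let $R$ and $R_1$ be complete regular local rings of the same dimension, and
let $I$, $J$ be proper ideals of $R$. Let $\varphi\colon R_1\to R/IJ$ be a
surjective homomorphism, and set
\[
I_1=\varphi^{-1}(I/IJ)\qquad\text{and}\qquad J_1=\varphi^{-1}(J/IJ).
\]
The kernel of $\varphi$ is then equal to $I_1J_1$.
\end{proposition}

\begin{proof}
The fiber product of $R$ and $R_1$ over $R/IJ$ is a complete Noetherian local
ring. By Cohen's theorem it is a homomorphic image of a regular local ring
$(Q,\fn)$. We obtain surjections from $Q$ onto $R$ and onto $R_1$ that induce
the same map $Q\to R/IJ$. Set $c=\dim Q-\dim R$. The kernels $\fa$ and
$\fa_1$ of the two surjections are each generated by $c$ elements that are
linearly independent modulo $\fn^2$.

Let $\widetilde I$, $\widetilde J$, $\widetilde K$ be the preimages in $Q$ of
$I$, $J$, $IJ$. We have
\[
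\fa_1\subseteq\widetilde K=\widetilde I\widetilde J+\fa
\qquad\text{and}\qquad\widetilde I\widetilde J\subseteq\fn^2 .
\]
The module $C=\widetilde K/\widetilde I\widetilde J$ is thus generated by $c$
elements, and maps onto the $c$-dimensional vector space
$W=(\widetilde K+\fn^2)/\fn^2$. Consequently $C/\fn C\to W$ is bijective.
The image of $\fa_1$ in $W$ also has dimension $c$, so $\fa_1$ generates $C$
by Nakayama's Lemma. This means that
$\widetilde K=\widetilde I\widetilde J+\fa_1$. Now reduce modulo $\fa_1$.
\end{proof}

\begin{theorem}
\label{series}
Let $(R,\fm)$ be a regular local ring of dimension $d\ge2$ and let $I$, $J$
be $\fm$-primary ideals. If $R/IJ$ is a homomorphic image of $S[[t]]$ for
some complete regular local ring $S$ of dimension $d-1$, then $R/IJ$ is not
Gorenstein.
\end{theorem}

\begin{proof}
Completing $R$ does not change $R/IJ$. By Proposition \ref{transfer} we may
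therefore assume $R=S[[t]]$. Set $R'=S[[t,x]]$, let $\sigma$ be the
continuous $S[[x]]$-algebra automorphism of $R'$ with $\sigma(t)=t+x$, and
set $I'=\sigma(IR')$.

The map $\sigma$ induces the identity modulo $x$, and an isomorphism
$(R/I)[[x]]\cong R'/I'$ that fixes $x$. Hence $(R',x,I')$ is a deformation of
$I$. The only minimal prime of $I'$ is generated by $t+x$ and the maximal
ideal of $S$, so it does not contain $t$. The deformation thus moves $I$, and
Proposition \ref{moves} completes the proof.
\end{proof}

\section{The question of Eisenbud and Herzog}
\label{The question}

We now remove the assumption that the ideals are $\fm$-primary.

\begin{theorem}
\label{main}
Let $R$ be a regular local ring and let $I$, $J$ be proper ideals such that
$IJ$ has height $d\ge2$. The ring $R/IJ$ is not Gorenstein in each of the
following cases:
\begin{enumerate}[\quad\rm(1)]
\item One of the ideals $I$, $J$, $IJ$ is licci.
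\item $\nu(IJ)<\binom{d+1}{2}$.
\item $d\le 3$, or $\nu(IJ)\le d+5$.
\item The ring $R/IJ$ contains a field.
\end{enumerate}
\end{theorem}

We need a minimal prime of $IJ$ at which both factors remain proper; compare
the proof of \cite[Theorem 2]{Hu07}.

\begin{lemma}
\label{localize}
Let $R$, $I$, $J$ and $d$ be as in the theorem. If $R/IJ$ is Cohen-Macaulay,
then some minimal prime of $IJ$ contains $I+J$.
\end{lemma}

\begin{proof}
Otherwise $I+J$ contains a nonzerodivisor on $R/IJ$. The submodule
$(I\cap J)/IJ\cong\Tor_1^R(R/I,R/J)$ of $R/IJ$ is annihilated by $I+J$, so it
is zero. Set $a=\pd_R(R/I)$ and $b=\pd_R(R/J)$; both are at least $d$. By
\ref{rigidity} we have $\pd_RR/(I+J)=a+b$. The exact sequence
\[
0\lra R/IJ\lra R/I\oplus R/J\lra R/(I+J)\lra0
\]
then gives $a+b\le\max\{d+1,a,b\}$, which is impossible for $d\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
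Suppose that $R/IJ$ is Gorenstein, and choose a minimal prime $\fp$ as in
Lemma \ref{localize}. The ring $R_\fp$ is regular of dimension $d$, the
ideals $I_\fp$ and $J_\fp$ are primary to its maximal ideal, and
$R_\fp/I_\fp J_\fp$ is Gorenstein. We derive a contradiction in each case.

(1) By \ref{links}, one of $I_\fp$, $J_\fp$, $I_\fp J_\fp$ is licci. The
first two possibilities are excluded by Lemma \ref{generic} and Proposition
\ref{moves}. The third is excluded by Theorem \ref{licci}, applied with
$K=I_\fp J_\fp$.

(2) Both $I$ and $J$ have height at least $d$, so Theorem \ref{count} gives
\[
\nu(IJ)\ge d^2-\binom d2=\binom{d+1}2 .
\]

(3) We may assume that $k$ is infinite. A Gorenstein ideal of height two in
a regular local ring is a complete intersection, by the Hilbert-Burch
theorem, and one of height three is licci, by Watanabe \cite{Wa}. Thus (1)
shows $d\ge4$, and then (2) shows $\nu(IJ)-d\ge\binom d2\ge6$.

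(4) The Artinian ring $R_\fp/I_\fp J_\fp$ contains a field, and its maximal
ideal is generated by $d$ elements. By Cohen's theorem it is a homomorphic
image of $\kappa(\fp)[[t_1,\dots,t_d]]$. This contradicts Theorem
\ref{series}.
\end{proof}

\begin{remark}
\label{remaining}
If some product of height at least two defines a Gorenstein ring, then by
Lemma \ref{localize} there is an $\fm$-primary one, say $K=IJ$. By the results
above, $R/K$ has characteristic $p^e$ for a prime $p$ and some $e\ge2$, and
one has
\[
d=\dim R\ge4,\qquad \nu(K)\ge\binom{d+1}2,\qquad
\nu(K^2)<\binom{\nu(K)+1}2 .
\]
Moreover, neither $I$ nor $J$ is moved by any deformation. We do not know
whether such ideals exist.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH}
W.~Bruns, J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge
Stud. Adv. Math. \textbf{39}, Cambridge Univ. Press, 1998.

\bibitem{Bu}
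R.-O.~Buchweitz, \emph{Contributions \`a la th\'eorie des singularit\'es},
Th\`ese, Universit\'e Paris VII, 1981.

\bibitem{DS}
A.~De Stefani, \emph{Products of ideals may not be Golod}, J. Pure Appl.
Algebra \textbf{220} (2016); arXiv:1506.09129.

\bibitem{GK}
M.~Gheibi, K.~Kimura, \emph{On injective dimension of the conormal module},
arXiv:2610.04031.

\bibitem{Hu82}
C.~Huneke, \emph{Linkage and the Koszul homology of ideals}, Amer. J. Math.
\textbf{104} (1982), 1043--1062.

\bibitem{Hu07}
C.~Huneke, \emph{Ideals defining Gorenstein rings are (almost) never
products}, Proc. Amer. Math. Soc. \textbf{135} (2007); arXiv:1408.7095.

\bibitem{HIW}
C.~Huneke, S.~B.~Iyengar, R.~Wiegand, \emph{Rigid ideals in Gorenstein rings
of dimension one}, Acta Math. Vietnam. \textbf{44} (2019); arXiv:1804.00939.

\bibitem{HU}
C.~Huneke, B.~Ulrich, \emph{The structure of linkage}, Ann. of Math. (2)
\textbf{126} (1987), 277--334.

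\bibitem{KS}
N.~KC, A.~J.~Soto Levins, \emph{On liftings of modules of finite projective
dimension}, Int. Math. Res. Not. IMRN (2024).

\bibitem{Li}
S.~Lichtenbaum, \emph{On the vanishing of Tor in regular local rings},
Illinois J. Math. \textbf{10} (1966), 220--226.

\bibitem{Mi}
S.~Miyashita, \emph{Ideals defining nearly Gorenstein rings are (still
almost) never products}, arXiv:2611.41456.

\bibitem{PS}
C.~Peskine, L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I},
Invent. Math. \textbf{26} (1974), 271--302.

\bibitem{Ru}
I.~Z.~Ruzsa, \emph{Sum of sets in several dimensions}, Combinatorica
\textbf{14} (1994), 485--490.

\bibitem{SV}
A.~Simis, W.~V.~Vasconcelos, \emph{The syzygies of the conormal module},
Amer. J. Math. \textbf{103} (1981), 203--224.

\bibitem{Wa}
J.~Watanabe, \emph{A note on Gorenstein rings of embedding codimension
three}, Nagoya Math. J. \textbf{50} (1973), 227--232.

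\end{thebibliography}

\end{document}
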